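# Missing directions for entire curves in almost complex tori

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Pseudoholomorphic curves are the solutions of the Cauchy–Riemann equations of an almost complex structure $J$. Since Gromov [Gr] they have been a basic tool in symplectic geometry. On a torus one expects few closed curves, and the natural objects are *entire curves*, that is, nonconstant $J$-holomorphic maps defined on $\mathbb C$. When $J$ is constant, every complex line through the origin gives one. This paper is about how much of this family survives when $J$ is not constant.

A model case is the nonlinear Cauchy–Riemann equation
$$\frac{\partial w}{\partial \bar z}=V(z,w),\tag{1}$$
with $V$ periodic in the real and imaginary parts of $z$ and $w$. When $V=0$ there is a solution $w=az$ of each slope $a\in\mathbb C$. For general $V$ one looks for solutions
$$w=az+b\bar z+o(|z|)\quad\text{as } z\to\infty,\tag{2}$$
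where $a$ is prescribed and $b$ is free.

For periodic variational problems in codimension one the corresponding theory has two halves. Foliations with Diophantine slope persist under small perturbations, by a KAM theorem of Moser [M2]. There is also a global theory of Aubry–Mather type: for *every* slope there are minimizers at bounded distance from a hyperplane with that slope, even when the foliations have broken up. This is due to Moser [M1] for graphs; for hypersurfaces see Caffarelli and de la Llave [CL].

For pseudoholomorphic curves, Moser [M3] proved the KAM half. Bangert [B2] then took a first step towards a global theory. He showed that every almost complex torus tamed by a standard symplectic form contains an entire curve, but his theorem does not control its direction. This leaves the following problem, which as far as we know has been open since.

**Question.** *Does a tame almost complex torus contain entire curves in all the directions present in the constant case, after adjusting them as $b$ is adjusted in (2)?*

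We shall show that the answer is no, already on $T^4$. That resonant foliations can break up is familiar from KAM theory. The point here is that *no curve at all* need replace them, for a whole open set of directions.

The simplest instance is $V=\frac r2e^{-2\pi i\operatorname{Im}w}$ with $r>0$. We prove that (1) then has a solution of the form (2) if and only if $|a|\ge r/2$ (Corollary 4.4). Such gaps are stable under $C^0$ perturbations of $J$ (Theorem 3.3). They occur for an open and dense set of structures near any constant one (Corollary 5.3), and generically they accumulate at all of Moser's foliations (Theorem 5.2). They can also be very large: there are structures compatible with the standard symplectic form for which every entire curve is forced into an arbitrarily narrow cone about one ray (Theorem 5.4).

The closest precedent we know is Hedlund's metric on $T^3$ [H], [B1], whose minimal geodesics miss most directions. That example is far from flat, and its mechanism is the cost in length of changing direction. Ours is a winding number: we make the complex tangent planes of a family of parallel hyperplanes rotate, so that they become contact structures. This perturbation of a linear foliation of $T^3$ is well known in contact topology; see Giroux [Gi] and Eliashberg and Thurston [ET]. It yields a locally conformally symplectic form taming $J$, a notion studied on complex surfaces by Apostolov and Dloussky [AD]. We then apply the length–area method of Ahlfors, with an exponential weight.

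Section 2 defines asymptotic directions and gaps, and recalls Moser's theorem. In §3 we introduce *barriers*, and prove a half-space theorem for them. Section 4 treats equation (1), and computes a gap exactly. Section 5 proves the results on generic and large gaps, and ends with some open problems.

## 2 Entire curves and their directions

We begin by fixing notation.

**Definition 2.1.** Write points of $\mathbb R^4=\mathbb C^2$ as $p=(z,w)$, with $z=s+it$ and $w=x+iy$. Let $T^4=\mathbb R^4/\mathbb Z^4$, let $J_0$ be the standard complex structure, and let $\omega=ds\wedge dt+dx\wedge dy$. We identify tensors on $T^4$ with periodic tensors on $\mathbb R^4$. We identify constant covectors $\xi$ with linear functions, and with classes in $H^1(T^4;\mathbb R)$. All tensors and maps are smooth.

Let $J$ be an almost complex structure. A *$J$-plane* is a $J$-invariant 2-plane in a tangent space, oriented by $(v,Jv)$. A 2-form *tames* $J$ if it is positive on every $J$-plane. We call $J$ *compatible* with $\omega$ if $\omega$ tames $J$ and is $J$-invariant. An *entire curve* is a nonconstant map $u:\mathbb C\to\mathbb R^4$ with $du\circ i=J\circ du$.

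As our results are negative, we use a very weak notion of direction.

**Definition 2.2.** An entire curve $u$ *follows* a linear subspace $E\subset\mathbb R^4$ if for each $\gamma>0$ there is a $C$ with
$$\operatorname{dist}(u(\zeta),E)\le\gamma|u(\zeta)|+C\quad\text{for all }\zeta\in\mathbb C.$$
A 2-plane followed by some entire curve is an *asymptotic direction* of $J$. A real hyperplane followed by no entire curve is a *gap* of $J$.

We do not assume that $u$ is proper, or injective, or at bounded distance from $E$. A constant structure $J$ has no gaps, as each hyperplane $H$ contains the complex line $H\cap JH$. The next result shows that a single gap answers the Question in the negative, however the directions are adjusted.

**Proposition 2.3.** *Suppose $J$ has a continuous family of asymptotic directions $P_a$, $a\in\mathbb{CP}^1$, which is homotopic through families of 2-planes to the family of complex lines of $J_0$. Then $J$ has no gaps.*

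*Proof.* The planes $P_a$ form an oriented bundle over $\mathbb{CP}^1$ with Euler number $\pm1$. A nonzero covector $\xi$ restricts to a section of the dual bundle, which must vanish at some $a$. Then $P_a\subset\ker\xi$, and a curve following $P_a$ also follows $\ker\xi$. $\square$

**Definition 2.4.** We say $J$ has a *linearizable foliation with direction $P$*, for a 2-plane $P$, if there is a diffeomorphism $\Phi$ of $\mathbb R^4$, with $\Phi-\mathrm{id}$ periodic, such that $d\Phi_p(P)$ is $J$-invariant for all $p$.

Here is the part of Moser's persistence theorem [M3] that we need. It is used only in Corollary 5.3.

**Theorem 2.5 (Moser).** *Each constant complex structure on $T^4$ has a neighbourhood $\mathcal U$ in the $C^\infty$ topology such that every $J\in\mathcal U$ has a linearizable foliation.*

## 3 Barriers and a half-space theorem

### 3.1 Barriers

Our obstruction to the existence of entire curves is the following.

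**Definition 3.1.** A nonzero covector $\xi$ is a *barrier* for an almost complex structure $J$ on $T^4$ if there are a closed 1-form $\alpha$ in the class $\xi$, a 1-form $\lambda$ on $T^4$ and a constant $M>0$ such that
$$\Omega=d\lambda+M\,\alpha\wedge\lambda\tag{3}$$
tames $J$.

On $\mathbb R^4$ we may write $\alpha=d\varphi$ with $\varphi-\xi$ periodic, and then $e^{M\varphi}\Omega=d(e^{M\varphi}\lambda)$. Since $T^4$ is compact, the set of pairs $(J,\xi)$ with $\xi$ a barrier for $J$ is open, using the $C^0$ topology on $J$.

Barriers will come from the next lemma. First suppose that $\alpha,\lambda$ are pointwise linearly independent, and that $\tau=\ker\alpha\cap\ker\lambda$ is $J$-invariant. Then $\alpha\wedge\lambda$ is the pull-back of an area form on the complex line bundle $T(T^4)/\tau$ by a complex linear map. So it vanishes on $\tau$, and has the same strict sign on all other $J$-planes.

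**Lemma 3.2.** *In this situation, suppose that $\alpha$ is closed, that $\alpha\wedge\lambda\ge0$ on $J$-planes, and that $d\lambda>0$ on $\tau$. Then the class of $\alpha$ is a barrier for $J$.*

*Proof.* The class is nonzero, as $\alpha$ has no zeroes. Evaluate 2-forms on $J$-planes using unit bivectors. The $J$-planes over $T^4$ form a compact space $K$, and $d\lambda>0$ on an open set $O\subset K$ containing the planes $\tau$. On $O$ the form (3) is positive for all $M>0$. On the compact set $K\setminus O$, the form $\alpha\wedge\lambda$ has a positive lower bound and $d\lambda$ is bounded. Hence (3) is positive on $K$ for large $M$. $\square$

### 3.2 Curves cannot stay below a barrier

We can now prove our main tool. The structure $J'$ below need not be periodic.

**Theorem 3.3.** *Let $\xi$ be a barrier for $J$. Then there exist $\gamma,\delta>0$ with the following property. If $J'$ is an almost complex structure on $\mathbb R^4$ with $\sup|J'-J|\le\delta$, and $C\in\mathbb R$, then the region*
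$$W=\{p\in\mathbb R^4:\xi(p)\le\gamma|p|+C\}$$
*contains the image of*

(a) *no entire curve of $J'$, and*

(b) *no nonconstant proper $J'$-holomorphic map from a connected Riemann surface without boundary whose area in the ball $B_R$ grows at most polynomially in $R$.*

*In particular, $\ker\xi$ and all nearby hyperplanes are gaps of $J$, and of every structure on $T^4$ sufficiently $C^0$-close to $J$.*

*Proof.* Let $\alpha=d\varphi$, $\lambda$, $M$ and $\Omega$ be as in §3.1. By compactness there are $\gamma,\delta,\kappa>0$ such that
$$(\Omega-M\,\nu\wedge\lambda)(v,J'v)\ge\kappa|v|^2\tag{4}$$
for all tangent vectors $v$, all covectors $\nu$ with $|\nu|\le2\gamma$, and all $J'$ as in the theorem. Define
$$f=M\bigl(\varphi-2\gamma(1+|p|^2)^{1/2}\bigr),\qquad\beta=e^f\lambda .$$
Then $df=M(\alpha-\nu)$ with $|\nu|\le2\gamma$, so (4) gives
$$d\beta(v,J'v)\ge\kappa\,e^f|v|^2.\tag{5}$$
As $\varphi-\xi$ is bounded, there is a constant $C_1$ with
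$$f\le C_1-M\gamma|p|\quad\text{on }W.\tag{6}$$

For (a), suppose $u$ is an entire curve with image in $W$. Write $\zeta=\zeta_1+i\zeta_2$, and set
$$A(R)=\int_{|\zeta|\le R}e^{f\circ u}\,|\partial_1u|^2\,d\zeta_1d\zeta_2 .$$
We have $\partial_2u=J'\partial_1u$, and $J',\lambda$ are bounded. So (5) and Stokes' theorem give
$$\kappa A(R)\le\int_{|\zeta|=R}u^*\beta\le C_2\int_{|\zeta|=R}e^{f\circ u}\,|\partial_1u|\,|d\zeta| .$$
By (6), $e^{f\circ u}$ is bounded. The Cauchy–Schwarz inequality therefore yields
$$A(R)^2\le C_3\,R\,A'(R).$$
Since $u$ is nonconstant, $A(R_0)>0$ for some $R_0$. Dividing by $C_3RA(R)^2$ and integrating gives $1/A(R_0)\ge C_3^{-1}\log(R/R_0)$ for all $R>R_0$, a contradiction.

For (b), let $u$ be such a map. For $R\ge1$ choose a cutoff function $\chi_R:\mathbb R^4\to[0,1]$ equal to $1$ on $B_R$, supported in $B_{2R}$, with $|d\chi_R|\le2$. As $u$ is proper, $\int u^*d(\chi_R\beta)=0$. Thus by (5) and (6), the integral of $e^f$ over the part of the curve in $B_R$ is at most a constant times $e^{-M\gamma R}$ times the area of the curve in $B_{2R}$. This tends to $0$ as $R\to\infty$, so the curve has zero area, a contradiction.

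Finally, a curve following $\ker\xi'$, with $|\xi'-\xi|\le\gamma/2$, lies in $W$ for some $C$. So the last part follows from (a). $\square$

## 4 An equation whose gap can be computed

We now apply §3 to equation (1).

**Definition 4.1.** For $V:T^4\to\mathbb C$, let $J_V$ be the almost complex structure whose $(1,0)$-forms are spanned by $dz$ and $dw-V\,d\bar z$. The graph of a function $w(z)$ is $J_V$-holomorphic exactly when (1) holds. For $c\in\mathbb C$, define the hyperplane $\Pi_c=\ker\xi_c$, where
$$\xi_c=dx-\operatorname{Re}(c\,dz).$$

On a $J_V$-plane with linear complex coordinate $\zeta$ we have $dz=A\,d\zeta$ and $dw=B\,d\zeta+V\bar A\,d\bar\zeta$, for some $(A,B)\ne(0,0)$. There $\omega$ is $(1-|V|^2)|A|^2+|B|^2$ times the area form. So $\omega$ tames $J_V$ when $\sup|V|<1$.

Take $V=\frac12\overline{g(y)}$ for a loop $g:\mathbb R/\mathbb Z\to\mathbb C$. For a real function $h(z)$ write $Dh=2\,\partial h/\partial z$, so that $D\operatorname{Re}(qz)=q$. Then the complex conjugate of (1) is
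$$Dx-i\,Dy=g(y).\tag{7}$$
For each $y_0$ this has the flat solution $y=y_0$, $x=\operatorname{Re}(g(y_0)z)$. We show that if the slopes of these solutions wind monotonically around $c$, then $\Pi_c$ is a gap.

**Proposition 4.2.** *Suppose that $g(y)\ne c$ and $\frac{d}{dy}\arg(g(y)-c)>0$ for all $y$. Then $\xi_c$ is a barrier for $J_V$, where $V=\frac12\bar g$.*

*Proof.* Put $\alpha=\xi_c$ and $\lambda=dy+\operatorname{Im}\bigl((g-c)\,dz\bigr)$. Then
$$\alpha+i\lambda=\bigl(dw-\tfrac12\bar g\,d\bar z\bigr)+\bigl(\tfrac12g-c\bigr)dz$$
is a nowhere zero $(1,0)$-form. Hence $\tau=\ker\alpha\cap\ker\lambda$ is $J_V$-invariant, and $\alpha\wedge\lambda\ge0$ on $J_V$-planes. The form $dz$ is a complex linear isomorphism on $\tau$, so $ds\wedge dt>0$ on $\tau$.

Now $d\lambda=dy\wedge\operatorname{Im}(g'\,dz)$, and on $\tau$ we have $dy=-\operatorname{Im}((g-c)\,dz)$. Therefore
$$d\lambda|_\tau=\operatorname{Im}(g'\,dz)\wedge\operatorname{Im}\bigl((g-c)\,dz\bigr)=\operatorname{Im}\bigl(g'\,\overline{(g-c)}\bigr)\,ds\wedge dt .$$
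The coefficient is $|g-c|^2\frac{d}{dy}\arg(g-c)>0$, and the result follows from Lemma 3.2. $\square$

When $g$ is a circle we can decide exactly which $\Pi_c$ are gaps. For $r>0$ set
$$g(y)=re^{2\pi iy},\qquad V_r=\tfrac r2e^{-2\pi iy}.$$
The structures $J_{V_r}$ are real analytic, are tamed by $\omega$ for $r<2$, and converge to $J_0$ with all derivatives as $r\to0$.

**Theorem 4.3.** *The hyperplane $\Pi_c$ is a gap of $J_{V_r}$ if and only if $|c|<r$. If $|c|\ge r$, then (1) has an entire solution with $w-az-b\bar z$ bounded, where*
$$a=\tfrac c2\Bigl(1+\sqrt{1-r^2/|c|^2}\Bigr),\qquad a+\bar b=c.\tag{8}$$

*Proof.* If $|c|<r$ then $\operatorname{Im}\bigl(g'\overline{(g-c)}\bigr)=2\pi\bigl(r^2-\operatorname{Re}(g\bar c)\bigr)>0$. So $\Pi_c$ is a gap, by Proposition 4.2 and Theorem 3.3. If $|c|=r$ we use the flat solution with $g(y_0)=c$.

Suppose $k=|c|>r$. Write $c=-ik\mu$ with $|\mu|=1$, and put $\sigma=\operatorname{Re}(\mu z)$. We look for a solution of the form
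$$x=\operatorname{Re}(cz)+h(\sigma),\qquad y=y(\sigma).$$
As $D\sigma=\mu$, equation (7) becomes
$$y'=-k-\operatorname{Im}\bigl(\bar\mu\,g(y)\bigr),\qquad h'=\operatorname{Re}\bigl(\bar\mu\,g(y)\bigr).\tag{9}$$
Let $y$ solve the first equation. Then $y'<0$, and $y$ decreases by $1$ over each interval of length
$$\int_0^1\frac{dy}{k+r\sin2\pi y}=\frac1{\sqrt{k^2-r^2}} .$$
So $y+\sqrt{k^2-r^2}\,\sigma$ is periodic. Differentiating the first equation gives $y''=-2\pi\operatorname{Re}(\bar\mu g(y))\,y'$. Hence the periodic function
$$h=-\tfrac1{2\pi}\log|y'|\tag{10}$$
solves the second.

Thus $w=x+iy$ differs by a bounded function from the linear map with $Dx=c$ and $Dy=-\sqrt{k^2-r^2}\,\mu$. Since $a=\frac12(Dx+iDy)$ and $\bar b=\frac12(Dx-iDy)$, this gives (8). The graph of $w$ follows $\Pi_c$. $\square$

When $|c|<r$, the first equation of (9) has nonconstant solutions, with $y'$ bounded and nowhere zero. Then (10) defines an entire curve on which $\xi_c$ is bounded *below*. So the one-sided form of Theorem 3.3 is essential.

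We can now answer the Question for equation (1).

**Corollary 4.4.** *Let $r>0$.*

(a) *For $V=V_r$, equation (1) has an entire solution of the form (2), for some $b$, if and only if $|a|\ge r/2$.*

(b) *There exists $\delta>0$ such that if $\sup|V-V_r|<\delta$, then (1) has no entire solution of the form (2) with $|a|\le r/4$.*

*Proof.* Let $w$ satisfy (1) and (2). By Stokes' theorem, the mean of $\partial w/\partial\bar z$ over $\{|z|\le R\}$ tends to $b$ as $R\to\infty$. Hence $|b|\le\sup|V|$. Also the graph of $w$ follows $\Pi_c$, for $c=a+\bar b$.

In (a), if $|a|<r/2$ then $|c|<r$, contradicting Theorem 4.3. Conversely, (8) takes every value $a$ with $|a|\ge r/2$ as $c$ runs over $\{|c|\ge r\}$.

For (b), the covectors $\xi_c$ with $|c|\le7r/8$ form a compact set of barriers for $J_{V_r}$. So they remain barriers for $J_V$ when $\sup|V-V_r|<\delta$, for some $\delta\le r/8$. If $|a|\le r/4$ then $|c|\le7r/8$, contradicting Theorem 3.3. $\square$

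## 5 Gaps are generic, and can be large

Throughout this section, $\mathcal J$ denotes either the space of almost complex structures on $T^4$ tamed by $\omega$, or the space of those compatible with $\omega$. With the $C^\infty$ topology, each is completely metrizable.

### 5.1 Opening a gap at a foliation

The example of §4 is an instance of a general construction.

**Theorem 5.1.** *Suppose $J\in\mathcal J$ has a linearizable foliation with direction $P$, and let $\xi$ be a nonzero covector vanishing on $P$. Then there is a sequence $J_k\to J$ in $\mathcal J$ such that $\xi$ is a barrier for every $J_k$.*

*Proof.* The map $\Phi$ of Definition 2.4 descends to a diffeomorphism of $T^4$ acting trivially on $H^1$, so pulling back by it preserves barriers. Replacing $J,\omega$ by $\Phi^*J,\Phi^*\omega$, we may suppose that the constant plane field $P$ is $J$-invariant. The form $\omega$ may no longer be constant, but this will not matter.

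Choose a constant covector $\eta$ with $\ker\xi\cap\ker\eta=P$, with its sign chosen so that $\xi\wedge\eta\ge0$ on $J$-planes. Choose constant covectors $e_1,e_2$ with $e_1\wedge e_2>0$ on $P$, in its complex orientation.

Let $\eta_k\to\eta$ be rational covectors, and let $N_k$ be positive integers with $N_k\eta_k$ integral. Then $\psi_k=2\pi N_k\,\eta_k(p)$ is well defined on $T^4$ modulo $2\pi$. Choose $r_k>0$ with $r_kN_k^k\to0$, and define
$$\lambda_k=\eta_k+r_k(\cos\psi_k\,e_1-\sin\psi_k\,e_2).$$
Then $\lambda_k\to\eta$ in $C^\infty$. So for large $k$, $\tau_k=\ker\xi\cap\ker\lambda_k$ is a plane field, and $\tau_k\to P$ in $C^\infty$. We have
$$d\lambda_k=-2\pi N_kr_k\,\eta_k\wedge(\sin\psi_k\,e_1+\cos\psi_k\,e_2).$$
On $\tau_k$ we may substitute $\eta_k=-r_k(\cos\psi_k\,e_1-\sin\psi_k\,e_2)$. This gives
$$d\lambda_k|_{\tau_k}=2\pi N_kr_k^2\;e_1\wedge e_2|_{\tau_k}.\tag{11}$$

Next we perturb $J$ to make $\tau_k$ invariant. In the tame case, let $Q$ be any $J$-invariant complement to $P$, and put $Q_k=Q$. In the compatible case, let $Q,Q_k$ be the $\omega$-orthogonal complements of $P,\tau_k$; then $Q$ is again $J$-invariant. For large $k$ the tangent bundle is $\tau_k\oplus Q_k$. Let $S_k$ be the bundle map which on $\tau_k$ is the projection to $P$ along $Q$, and on $Q_k$ is the projection to $Q$ along $P$. Then $S_k\to\mathrm{id}$ in $C^\infty$.

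For large $k$ set $J_k=S_k^{-1}JS_k$. Then $J_k\to J$ in $C^\infty$, and $J_k$ preserves $\tau_k$ and $Q_k$. As taming is an open condition, $\omega$ tames $J_k$ for large $k$. In the compatible case, $\tau_k$ and $Q_k$ are $\omega$-orthogonal, and $J_k$ has determinant $1$ on each, so it preserves $\omega$. Thus $J_k\in\mathcal J$.

By continuity, for large $k$ we have $e_1\wedge e_2>0$ on $\tau_k$ and $\xi\wedge\lambda_k>0$ on $Q_k$, both oriented by $J_k$. The first inequality and (11) show that $d\lambda_k>0$ on $\tau_k$. The second, with the remark before Lemma 3.2, shows that $\xi\wedge\lambda_k\ge0$ on all $J_k$-planes. So $\xi$ is a barrier for $J_k$, by Lemma 3.2. $\square$

Every hyperplane contains a complex line of $J_0$. Thus *any* prescribed hyperplane can be made into a gap by an arbitrarily small compatible perturbation of $J_0$.

### 5.2 Generic structures

Combining Theorem 5.1 with the openness of the barrier condition gives:

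**Theorem 5.2.** *There is a residual subset $\mathcal R\subset\mathcal J$ with the following property. If $J\in\mathcal R$ has a linearizable foliation with direction $P$, then every hyperplane containing $P$ is a limit of interior points of the set of gaps of $J$.*

*Proof.* Let $U$ run over a countable base for the topology on the nonzero covectors. Let $G_U\subset\mathcal J$ be the set of structures having a barrier in $U$. It is open, so its boundary is closed and nowhere dense. Let $\mathcal R$ be the complement of the union of these boundaries.

Let $J\in\mathcal R$ and $P$ be as in the theorem, let $\xi\ne0$ vanish on $P$, and let $U$ contain $\xi$. By Theorem 5.1, $J$ lies in the closure of $G_U$, and hence in $G_U$. So $\xi$ is a limit of barriers for $J$, and the result follows from Theorem 3.3. $\square$

**Corollary 5.3.** *Each constant structure in $\mathcal J$ has a neighbourhood in $\mathcal J$ containing an open and dense set of structures $J$ which have a nonempty open set of gaps. None of these has a family of asymptotic directions as in Proposition 2.3.*

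*Proof.* Take $\mathcal U$ open as in Theorem 2.5. The structures with a barrier form an open set, which is dense in $\mathcal U\cap\mathcal J$ by Theorems 2.5 and 5.1. Now apply Theorem 3.3 and Proposition 2.3. $\square$

### 5.3 Forcing all curves into a narrow cone

The gaps found so far may be small. By a linear change of variables we can make them fill nearly the whole space of hyperplanes.

**Theorem 5.4.** *Let $\epsilon>0$. There is a real analytic almost complex structure $J$ on $T^4$, compatible with $\omega$, such that the following holds for $J$ and for all sufficiently $C^0$-close structures. Every entire curve contains a sequence of points tending to infinity, each within angle $\epsilon$ of the positive $x$-axis.*

*Consequently every asymptotic direction makes an angle at most $\epsilon$ with the $x$-axis, and every hyperplane making a larger angle with it is a gap.*

*Proof.* Apply the proof of Theorem 5.1, in the compatible case, to $J_0$ with $P=\{w=0\}$, $\xi=dx$, $\eta_k=\eta=dy$ and $N_k=1$. It yields a real analytic compatible structure $\tilde J$, depending only on $y$, for which $dx$ is a barrier. Let $\gamma,\delta$ be as in Theorem 3.3 for $\tilde J$.

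For $L\ge1$ define
$$\Psi(s,t,x,y)=(s/L,\;t/L,\;x/L^2,\;y),\qquad J=\Psi^*\tilde J .$$
Then $J$ depends only on $y$, with period $1$, so it is defined on $T^4$. It is compatible with $\omega$, as $\Psi^*\omega=L^{-2}\omega$.

Let $J'$ be so close to $J$ that $\sup|\Psi_*J'-\tilde J|\le\delta$, and let $u$ be an entire curve of $J'$. Apply Theorem 3.3 to $\Psi\circ u$. For every $C>0$ it gives a point $(s,t,x,y)$ on $u$ with
$$x/L^2>\gamma\,\bigl|(s/L,\,t/L,\,x/L^2,\,y)\bigr|+C .$$
At this point $x>\gamma L\,|(s,t,y)|+C$. Choosing $L$ with $\gamma L\epsilon\ge1$ proves the first part.

If $u$ follows a subspace $E$, then any limit of the directions of these points lies in $E$, and is within angle $\epsilon$ of the $x$-axis. This proves the second part. $\square$

### 5.4 Discussion

The two halves of the codimension one theory behave very differently for pseudoholomorphic curves. The KAM half holds, by [M3]. The Aubry–Mather half fails for most structures to which Moser's theorem applies. By Theorem 3.3(b), it cannot be rescued by allowing curves of higher genus with polynomial area growth.

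The failure is not special to dimension four. Adjoining the equations $\partial w_j/\partial\bar z=0$ to (1) turns Corollary 4.4(a) into an example on $T^{2n}$, for each $n\ge2$, in which an open set of slopes is missing.

Our arguments leave two natural questions open. First, Corollary 5.3 is local, as Theorem 5.1 needs a foliation to start from. We do not know whether structures with gaps are dense in all of $\mathcal J$. Secondly, the structures in Theorem 5.4 may still have a two-parameter family of asymptotic directions, all nearly containing one vector. We do not know whether there is a full analogue of Hedlund's example, that is, a tame structure on $T^4$ with only finitely many asymptotic directions.
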